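\documentclass[prd,twocolumn,nofootinbib]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Viability of the Newtonian Motion Gauge in Cosmologies with Multi-Streaming Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Few of the gauges used in cosmology can be realised once structures become non-linear. The Newtonian motion gauge has been identified as one that can, even at first post-Newtonian order, where it would turn a Newtonian N-body simulation into a relativistic one by a change of coordinates. We show that its viability is controlled by the number of streams of matter. For a single stream the gauge exists for as long as the flow is smooth, and can be imposed exactly in general relativity. It does not exist near a moving fold caustic of the kind produced by shell crossing, and for generic flows with two or more smooth streams it has no regular solution in any open region. For haloes with Maxwellian velocities we derive a sharp lower bound on the non-Newtonian acceleration that remains in every post-Newtonian gauge. For matter with a continuous spread of velocities we show, without any expansion, that no coordinates make the motion Newtonian. Of the eight gauges compared by Clifton, Gallagher, Goldberg and Malik, only the longitudinal gauge survives shell crossing at post-Newtonian order.
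\end{abstract}

\maketitle

\section{Introduction}

Much of the matter in the late Universe lies in walls, filaments and haloes. These structures have large density contrasts, and they also contain several streams of dark matter moving through the same point with different velocities. The first of these properties is known to restrict the gauges that can be used to describe them. This paper determines the further restriction that comes from the second.

Except in Section \ref{secexact}, we take the geometry to be a weak perturbation of the flat Friedmann-Lema\^{i}tre-Robertson-Walker metric
\be
ds^2=a^2\left(-d\tau^2+\delta_{ij}\,dx^i dx^j\right),
\ee
with periodic boundary conditions and $c=1$. The matter consists of collisionless massive particles, and a cosmological constant is allowed. Greek indices run over space-time and Latin indices over space, except that $r$ and $s$ label streams.

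Clifton, Gallagher, Goldberg and Malik \cite{cgmm} tested eight gauges against the post-Newtonian expansion. They excluded six, and found the longitudinal and Newtonian motion gauges to be viable. The second of these was introduced by Fidler {\it et al} \cite{nm1}, following earlier dictionaries between Newtonian and relativistic cosmology \cite{cz,gw}. It is defined by requiring the coordinate positions of particles to obey Newton's equations. It has been established at leading weak-field order \cite{nm2}, and is in current use at that order \cite{nm4}.

Ref.~\cite{cgmm} went to the next order in the non-linear regime. Its authors derived the first post-Newtonian (1PN) gauge equation for one dust fluid, and expected it to be solvable by a count of free functions. They also proposed that the result applies to particles, so that Newtonian N-body simulations could be promoted to 1PN accuracy by a gauge transformation. We prove the existence statement, and show that its extension to multi-streaming matter is false:
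\begin{itemize}
\item[(i)] For one stream the gauge exists until shell crossing, both at 1PN order and exactly.
\item[(ii)] Near a moving fold caustic there is no 1PN gauge generator with bounded first derivatives.
\item[(iii)] For generic smooth flows with two or more streams there is no 1PN generator with bounded second derivatives in any open region.
\item[(iv)] In a Maxwellian halo with velocity dispersion $\sigma$, every post-Newtonian gauge leaves an r.m.s.\ non-Newtonian acceleration of at least $\sqrt{24}\,\sigma^2$ times the mean Newtonian attraction. The constant is optimal.
\item[(v)] With twenty streams in general position, or a continuous spread of velocities, no coordinate system gives exactly Newtonian motion.
\end{itemize}
The negative results assume no spatial symmetry, and hold for all initial and boundary conditions on the gauge generator.

Two earlier observations are close to these. Ref.~\cite{nm3} remarks that the gauge freedom is in general sufficient for only one of several independent species. At 1PN order a count of equations cannot settle the matter, because all streams follow geodesics of one metric and their equations might be compatible. Indeed, at leading order they are. Secondly, Dunajski and Eastwood \cite{de} showed in three dimensions that Newtonian trajectories are the geodesics of a metric only in the projectively flat case. The geometric part of (v) is a four-dimensional version of their result.

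Section \ref{sectheory} sets up the expansion, and Section \ref{secgauge} derives the gauge condition. We study its solutions in Section \ref{secnm}, and pass to the exact theory in Section \ref{secexact}. Section \ref{secdisc} discusses the consequences.

\section{Post-Newtonian Expansions with Many Streams}
\label{sectheory}

We use the order counting of Ref.~\cite{cgmm}, in which structures have unit size, velocities are of order $\eta\ll1$, and each time derivative adds a factor of $\eta$. To display these factors we write $t=\eta\tau$. A dot denotes $\partial/\partial t$, and we set $\cH=\dot a/a$ and $v=dx/dt$.

In the longitudinal gauge the metric is
\begin{align}
ds^2=a^2\big[&-(1+2\eta^2U+2\eta^4\Phi)\,d\tau^2 \nonumber\\
&+2\eta^3(4V_i+\beta_{,i})\,d\tau\,dx^i \nonumber\\
&+(1-2\eta^2U)\,\delta_{ij}\,dx^idx^j\big] \label{metric}
\end{align}
to 1PN order.\footnote{A periodic box also admits a homogeneous term $2\eta^2\gamma_{ij}(t)$ in the spatial metric. The transformation $x^i\to x^i+\eta^2\gamma_{ij}x^j$ removes it locally, changing only $\beta$ and $\Phi$. It therefore has no effect on our negative results, which are local. In Eq.~(\ref{lagr}) it adds to the known source.} The potentials $U$ and $V$ have zero mean and satisfy
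\be \label{poisson}
\nabla^2U=\kappa(\varrho-\bar\varrho),\qquad \nabla^2V=\kappa J,
\ee
where $\kappa=4\pi G/a$. Here $\varrho$ and $J$ are the Newtonian comoving mass and momentum densities, and $J$ has zero mean. Conservation of mass gives
\be \label{udot}
\dot U+\cH U=-\nabla\cdot V .
\ee
We will not need the explicit forms of $\Phi$ and $\beta$.

If the matter consists of finitely many streams, then $\varrho=\sum_s\varrho_s$ and $J=\sum_s\varrho_sv_s$, with
\begin{align}
\dot\varrho_s+\nabla\cdot(\varrho_sv_s)&=0, \label{cont}\\
D_sv_s+\cH v_s&=-\nabla U, \label{euler}
\end{align}
where $D_s=\partial_t+v_s\cdot\nabla$. More generally, we call a velocity {\it occupied} at a point if it lies in the support of the distribution function there.

Appendix \ref{appA} shows that geodesics of the metric (\ref{metric}) obey
\be \label{eom}
\frac{dv}{dt}+\cH v+\nabla U=\eta^2\left[f(v)-\nabla\Psi\right],
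\ee
where $\Psi=\Phi+U^2+\dot\beta+\cH\beta$ and
\begin{align}
f(v)={}&-4(\dot V+\cH V)+4v\times(\nabla\times V)-v^2\nabla U \nonumber\\
&+\big(3\dot U+4v\cdot\nabla U+\cH v^2\big)v . \label{force}
\end{align}
Unlike the Newtonian acceleration, $f(v)$ differs between streams at the same point.

\section{Gauge Transformations}
\label{secgauge}

The gauge generators of post-Newtonian theory have spatial components of order $\eta^2$ and a $\tau$-component of order $\eta^3$ \cite{cgmm}. The latter changes $t$ at order $\eta^4$, and does not affect 1PN trajectories. It is therefore enough to consider
\be
y=x+\eta^2\xi(t,x).
\ee
This adds $-2a^2\eta^2e_{ij}$ to the spatial metric, where $e_{ij}=\xi_{(i,j)}$. We call the gauge {\it viable} if $\xi$ and its first derivatives in $t$ and $x$ are bounded, and {\it regular} if its second derivatives are bounded as well. The counting of Ref.~\cite{cgmm} assumes both properties.

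Let $\tilde U=U+\eta^2\tilde U_1$ be a candidate Newtonian potential. Along a trajectory, Eq.~(\ref{eom}) gives
\be
\frac{d^2y}{dt^2}+\cH\frac{dy}{dt}+\nabla\tilde U(t,y)=\eta^2\cA(v),
\ee
where the non-Newtonian acceleration is
\begin{align}
\cA(v)={}&\frac{d^2\xi}{dt^2}+\cH\frac{d\xi}{dt}+(\xi\cdot\nabla)\nabla U \nonumber\\
&+f(v)+\nabla(\tilde U_1-\Psi). \label{resid}
\end{align}
Expanding the total derivatives with $dv/dt=-\cH v-\nabla U$, we can write
\be
\cA(v)=N(v)+\nabla\chi,\qquad N(v)=L_v\xi+f(v),
\ee
where $\chi=\tilde U_1-\Psi+\xi\cdot\nabla U$ and
\be \label{Lv}
L_v\xi=\ddot\xi+\cH\dot\xi+2v^j\dot\xi_{,j}+v^jv^k\xi_{,jk}-2e\,\nabla U .
\ee

An N-body simulation evolves each particle with Newton's law. The Newtonian motion gauge therefore requires
\be \label{nm}
\boxed{N(v)+\nabla\chi=0\quad\text{for every occupied }v}\, ,
\ee
together with the Poisson equation for $\tilde U$, sourced by the mass per unit coordinate volume in $y$. For one stream these are the conditions imposed in Ref.~\cite{cgmm}. Where $\xi$ is not twice differentiable we read Eq.~(\ref{nm}) in the sense of distributions.

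None of our negative results uses the Poisson equation for $\tilde U$. They continue to hold if an arbitrary correction is added to the potential in the simulation.

\section{Newtonian Motion Gauge}
\label{secnm}

\subsection{A Single Stream}
\label{secone}

Consider $S$ smooth streams filling the box during a compact time interval $I$. It is useful at first to give each its own displacement $\xi_s$. If the mass per unit coordinate volume is $\varrho+\eta^2\varrho^{(1)}$ in the longitudinal gauge, with $\varrho^{(1)}$ of zero mean, then the Poisson equation for the displaced particles is
\be
\nabla^2\tilde U_1=\kappa\Big[\varrho^{(1)}-\nabla\cdot\sum_r\varrho_r\xi_r\Big].
\ee
Setting Eq.~(\ref{resid}) to zero for each stream gives
\begin{align}
&D_s^2\xi_s+\cH D_s\xi_s+(\xi_s\cdot\nabla)\nabla U \nonumber\\
&\qquad-\kappa\nabla\nabla^{-2}\,\nabla\cdot\sum_r\varrho_r\xi_r=F_s, \label{lagr}
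\end{align}
where $F_s=-f(v_s)+\nabla(\Psi-\kappa\nabla^{-2}\varrho^{(1)})$ is a smooth source that does not involve the displacements.

Let $X_s(t,q)$ be the flow of $v_s$, and put $\Xi_s(t,q)=\xi_s(t,X_s(t,q))$. Then Eq.~(\ref{lagr}) becomes
\be \label{ode}
\boxed{\partial_t^2\Xi+\cH\,\partial_t\Xi+\mathsf K(t)\,\Xi=F}\, .
\ee
The operator $\mathsf K$ is built from multiplication by smooth functions, composition with the diffeomorphisms $X_s^{\pm1}$, and the orthogonal projection $\nabla\nabla^{-2}\nabla\cdot\,$. It is therefore strongly continuous in $t$ and uniformly bounded on each Sobolev space $H^m$. Picard iteration gives a unique solution on all of $I$, in every $H^m$, and the equation then gives smoothness in time.

{\it For any smooth initial values of $\xi_s$ and $\dot\xi_s$, Eq.~(\ref{lagr}) has a unique smooth solution on $I$. In particular, a regular Newtonian motion gauge exists for every smooth single-stream flow.}

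For $S\ge2$ these displacements define a coordinate transformation only if they all coincide. We now show why this cannot normally be arranged.

\subsection{Fold Caustics}
\label{secfold}

The multi-stream regions produced by shell crossing are bounded by caustics. Away from lower-dimensional sets these are generically folds, at which two streams merge \cite{asz,sikivie}. Let $\Sigma$ be the smooth hypersurface swept out by part of a fold, $d$ the signed spatial distance from it, and $n=\nabla d$. We take a fold to be defined by its standard local form:
\begin{itemize}
\item[(a)] For $d>0$ there are two smooth irrotational streams with $v_\pm=v_c\pm\alpha\sqrt d\,n+O(d)$. The fields $v_c$ and $\alpha>0$ are smooth, $\partial_t+v_c\cdot\nabla$ is tangent to $\Sigma$, and the remainder stays $O(d)$ under differentiation along $\Sigma$.
\item[(b)] Their densities satisfy $\varrho_++\varrho_-=\lambda/\sqrt d+O(1)$, with $\lambda>0$ smooth. All other matter nearby has bounded density, and all velocities are bounded.
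\item[(c)] A third stream crosses the fold. Its velocity $v_3$ is smooth for $d>0$, has bounded derivatives along $\Sigma$, and keeps $|(v_3-v_c)\cdot n|$ bounded away from zero.
\end{itemize}
The remainders leave room for the non-analytic corrections caused by self-gravity. The normal speed of the fold is $w=v_c\cdot n$, and we call the fold {\it moving} if $w\ne0$. A multi-stream region cannot grow unless its boundary moves. Familiar examples occur in pancakes and in self-similar infall \cite{fg,bert}.

Suppose that Eq.~(\ref{nm}) has a viable solution on the side $d>0$, near a point where $w\neq0$. We use coordinates $(z,d)$ with $z=(t,z^1,z^2)$, where $z^1$ and $z^2$ are constant along the normals and are carried along $\Sigma$ by $v_c$. The time derivative in these coordinates is
\be
Z=\partial_t+v_c\cdot\nabla+O(d).
\ee

We first isolate the singular parts of the potentials. By (a) and (b), $J=\lambda v_c/\sqrt d+O(1)$ for $d>0$. Writing $d_+=\max(d,0)$, it follows that
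\be
U-\tfrac43\kappa\lambda\,d_+^{3/2}\quad{\rm and}\quad V-\tfrac43\kappa\lambda\,v_c\,d_+^{3/2}
\ee
have bounded Laplacians near the point. Their $L^1$ norms are bounded because the total mass is finite. By the interior estimate for Poisson's equation, their gradients are H\"older continuous in space with exponent $3/4$, uniformly in time. Let $h$ stand for any bounded quantity with this property. Using Eq.~(\ref{udot}), we have for $d>0$
\be \label{sing}
\nabla U=2\kappa\lambda\sqrt d\,n+h,\qquad \dot U=-2\kappa\lambda w\sqrt d+h .
\ee
As $\nabla\times V$ is also bounded, so is every velocity-dependent term in $f$.

Next we control the second derivatives of $\xi$. We write $u=O_*(d^p)$ if
\be
\Big|\int u\,\zeta\;{\rm d}^3z\,{\rm d}d\,\Big|\le C\int d^p\,\|\zeta(\cdot,d)\|_{C^1}\,{\rm d}d
\ee
for all test functions $\zeta$ supported in $d>0$. Bounded functions and their first $z$-derivatives are $O_*(1)$. Multiplying an $O_*(1)$ quantity by a coefficient that is smooth for $d>0$, and is $O(d^p)$ together with its $z$-derivatives, gives $O_*(d^p)$. Integrating an $O_*(d^p)$ quantity over $z$, against a smooth function with compact support in $z$, gives an $O(d^p)$ function of $d$.

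Since the first derivatives of $\xi$ are bounded, all of its second derivatives in $(z,d)$ are $O_*(1)$, except possibly $\partial_d^2\xi$. Now Eq.~(\ref{nm}) implies $N(v_3)-N(v_+)=0$. In this equation the coefficient of $\partial_d^2\xi$ is
\be
(\dot d+v_3\cdot n)^2-(\dot d+v_+\cdot n)^2 .
\ee
As $\dot d=-w+O(d)$, conditions (a) and (c) keep this coefficient away from zero for small $d$, and its $z$-derivatives are bounded. Every other term in the equation is $O_*(1)$. Hence {\it all} second derivatives of $\xi$ are $O_*(1)$.

We now compare the two merging streams. Their difference $\Delta v=v_+-v_-$ is curl-free and vanishes on $\Sigma$, so it is the gradient of $\int_0^d n\cdot\Delta v\,{\rm d}d'$. Its tangential part is therefore $O(d^{3/2})$, and
\be \label{mvbar}
\frac{\Delta v}{n\cdot\Delta v}=n+O(d),\qquad \bar v=v_c+O(d),
\ee
where $\bar v=(v_++v_-)/2$. The $z$-derivatives of these remainders are also $O(d)$. Because $N$ is a cubic polynomial in $v$, the condition $N(v_+)=N(v_-)$ reads
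\be
(\Delta v\cdot\partial_v)N(\bar v)+\tfrac14\cH\,|\Delta v|^2\Delta v=0 .
\ee
Dividing by $n\cdot\Delta v$ and using Eq.~(\ref{mvbar}) gives $(n\cdot\partial_v)N(v_c)=O_*(d)$. By Eqs.~(\ref{force}) and (\ref{Lv}), the component of this along $n$ is
\begin{align}
&2n^in^jZe_{ij}+3\dot U+4v_c\cdot\nabla U+2w\,n\cdot\nabla U \nonumber\\
&\qquad+\cH(v_c^2+2w^2)=O_*(d).
\end{align}
Substituting Eq.~(\ref{sing}), we find
\be \label{foldeq}
\boxed{2n^in^jZe_{ij}=-6\kappa\lambda w\sqrt d+h+O_*(d)}\, .
\ee

The $\sqrt d$ term cannot be balanced. Choose a non-zero test function $\zeta(z)\ge0$ on whose support $w$ has one sign, and define
\be
Q(d)=-2\int Z(\zeta n^in^j)\,e_{ij}\,{\rm d}^3z .
\ee
Since $e$ is bounded and $\partial_de=O_*(1)$, the function $Q$ has a bounded derivative, so $Q(d)=Q(0)+O(d)$. On the other hand, integrating Eq.~(\ref{foldeq}) against $\zeta$ gives
\be
Q(d)=Q(0)-6\sqrt d\int_\Sigma\zeta\kappa\lambda w\,{\rm d}^3z+O(d^{3/4}).
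\ee
The integral is non-zero, so the two expressions contradict each other.

{\it No viable Newtonian motion gauge exists in any neighbourhood of a point on a moving fold.}

This also clarifies the particle interpretation proposed in Ref.~\cite{cgmm}. For finitely many particles that never collide, any displacements can be interpolated by a field $\xi$ made of narrow bumps. Consider, however, a growing number of particles that trace the flow above, with trajectories that become dense in each stream. Suppose that $\cA=0$ along them, with $\xi$ bounded in $C^1$ and $\tilde U_1$ locally bounded in $C^2$ for $d>0$, uniformly in the number of particles. The Arzel\`a-Ascoli theorem gives a convergent subsequence. Passing to the limit in Eq.~(\ref{resid}), integrated twice along trajectories, would produce a viable solution of Eq.~(\ref{nm}). At least one of the two bounds must therefore diverge in the continuum limit.

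\subsection{Interpenetrating Streams}
\label{sectwo}

The failure is not confined to caustics. When there are many streams it is algebraic. The cubic part of $N(v)$ is $\cH v^2v$ in every gauge, so for $\cH\neq0$ Eq.~(\ref{nm}) requires $v^2v$ to agree with a quadratic polynomial on the occupied velocities. This is impossible if four of them lie on a line. It is also impossible for eleven velocities in general position, as the ten monomials of degree at most two and one component of $v^2v$ are linearly independent.

For three distinct streams in a plane-symmetric flow along the $x$-axis there is a differential obstruction. The $x$-component of $\cA(v)$ must equal $\cH(v-v_1)(v-v_2)(v-v_3)$, so that
\be
\xi^x_{,xx}+3U_{,x}=-\cH p_1,\qquad 2\dot\xi^x_{,x}+3\dot U=\cH p_2,
\ee
where $p_1=\sum_sv_s$ and $p_2=\sum_{r<s}v_rv_s$. Eliminating $\xi$ leaves
\be \label{planar}
3\dot U_{,x}+2\,\partial_t(\cH p_1)+\cH\,\partial_xp_2=0,
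\ee
which is a constraint on the Newtonian flow alone.

In three dimensions two streams are already too many. Fix $S\ge2$ and a compact time interval $I$. Let $\mathcal S$ be the set of smooth solutions of Eqs.~(\ref{poisson}), (\ref{cont}) and (\ref{euler}) with positive densities, given total mass and zero total momentum. With the $C^\infty$ topology this is a Baire space. We call a property {\it generic} if it holds outside a countable union of closed sets with empty interior, in which case it holds on a dense set. In Appendix \ref{appB} we prove the following.

{\it For a generic solution in $\mathcal S$, Eq.~(\ref{nm}) has no regular solution in any open region of space-time. The same is true within the class of irrotational solutions.}

The physical reason is Lorentz contraction. In the new coordinates, the metric of the rest space of stream $s$ is proportional to
\be
\delta_{ij}+\eta^2\big(v_s^iv_s^j-2e_{ij}\big).
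\ee
A short-wavelength ripple carried by that stream pulls on itself along the normal to its wavefronts, as measured by this metric. A Newtonian force points along the Euclidean normal. The two agree for all orientations only if
\be \label{iso}
\boxed{v_s^iv_s^j-2e_{ij}\propto\delta_{ij}}\, ,
\ee
and a single $e_{ij}$ can achieve this for two streams only if $v_1=\pm v_2$. The proof in Appendix \ref{appB} makes this mechanism precise.

\subsection{Virialised Haloes}
\label{sechalo}

When Eq.~(\ref{nm}) cannot be solved, we can ask how small $\cA$ can be made. Consider a closed surface at a fixed time, on which the velocities have a Maxwellian distribution with zero mean and one-dimensional dispersion $\sigma$. Let $\xi$ be smooth near the surface. We write
\be
\cA_i(v)=r_i+r_{ij}v^j+r_{ijk}v^jv^k+\cH v^2v_i,
\ee
where Eqs.~(\ref{force}) and (\ref{Lv}) give
\be
r_{ijk}=\xi_{i,jk}+2\delta_{ij}U_{,k}+2\delta_{ik}U_{,j}-\delta_{jk}U_{,i}.
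\ee
The polynomials $1$, $v^j$, $v^jv^k-\sigma^2\delta^{jk}$ and $(v^2-5\sigma^2)v^j$ are orthogonal between different degrees. The average over velocities is therefore
\begin{align}
\langle|\cA|^2\rangle={}&|r_i+\sigma^2r_{ijj}|^2+\sigma^2|r_{ij}+5\cH\sigma^2\delta_{ij}|^2 \nonumber\\
&+2\sigma^4|r_{ijk}|^2+30\,\cH^2\sigma^6, \label{hermite}
\end{align}
where $|\cdot|^2$ denotes the sum of squares over free indices.

The two traces of $r_{ijk}$ satisfy
\be \label{gauss}
r_{ijj}-r_{jji}=-(\nabla\times\nabla\times\xi)_i-6U_{,i}.
\ee
A curl has no flux through a closed surface, so the flux of this vector is gauge invariant. Let $n$ now be the outward normal, let an overline denote the surface average, and put $g=\overline{n\cdot\nabla U}$. Then $\overline{T_{ijk}r_{ijk}}=-6g$, where
\be
T_{ijk}=n_i\delta_{jk}-\tfrac12(\delta_{ij}n_k+\delta_{ik}n_j).
\ee
As $|T_{ijk}|^2=3$, the Cauchy-Schwarz inequality gives $\overline{|r_{ijk}|^2}\ge12g^2$. It follows that, in every gauge,
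\be \label{bound}
\boxed{\overline{\langle|\cA|^2\rangle}\;\ge\;24\,\sigma^4g^2+30\,\cH^2\sigma^6}\, .
\ee

This bound is attained on any one sphere $|x|=\ell$ in a spherically symmetric halo, at any one time. The choice $\xi=-g|x|^2x/(2\ell)$ gives $r_{ijk}=-2gT_{ijk}$ on the sphere. The second term in Eq.~(\ref{hermite}) is removed by taking $\dot\xi$ to be a suitable multiple of $x$, and the first by the choice of $\ddot\xi$.

In the longitudinal gauge the same halo has $|r_{ijk}|^2=27g^2$. {\it No gauge transformation can reduce the r.m.s.\ coefficient of the $v^2$ force in a spherical halo below two thirds of its longitudinal-gauge value.}

\section{Beyond the Post-Newtonian Expansion}
\label{secexact}

We now drop the expansion, and allow arbitrary smooth changes of coordinates.

\subsection{A Single Stream}

Take an exact dust space-time foliated by spacelike three-tori of constant $t$. Write the worldlines as $x=X(t,q)$, and let $dm(q)$ be the conserved rest mass. Let $Y(t,q)$ be any Newtonian solution for particles with the same masses $dm(q)$. On any interval during which both flows have a single stream, $X(t,\cdot)$ and $Y(t,\cdot)$ are diffeomorphisms, and so
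\be
\boxed{y=Y\big(t,X^{-1}(t,x)\big)}
\ee
is a change of coordinates. In it the worldlines are $y=Y(t,q)$, and the mass per unit coordinate volume is the image of $dm$ under $Y$. The Newtonian continuity, Euler and Poisson equations therefore hold exactly. If $X-Y$ is of order $\eta^2$, together with its derivatives, then so is $y-x$. This elementary construction uses only the invertibility of the flows, which is what shell crossing destroys.

\subsection{Many Streams}

Suppose that, at each point of an open region, the occupied four-velocities do not all lie in the zero set of a non-zero homogeneous cubic polynomial. This is true for a continuous distribution function that is not identically zero there. It is also true for twenty streams in general position, since such polynomials form a space of dimension twenty. Assume that in some coordinates all of the particles obey
\be \label{exactnm}
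\frac{d^2y^i}{dt^2}+\cH(t)\frac{dy^i}{dt}=F^i(t,y).
\ee

With $t$ as parameter, the geodesic acceleration is a cubic polynomial in $dy/dt$. Eq.~(\ref{exactnm}) must therefore hold for all geodesics that cross the slices. Using a time $y^0$ with $dy^0=dt/a$ turns it into $d^2y^i/(dy^0)^2=a^2F^i$. The metric thus has the same unparametrised geodesics as the connection whose only non-zero components are $\hat\Gamma^i_{00}=-a^2F^i$.

Torsion-free connections with symmetric Ricci tensors and the same unparametrised geodesics share the projective curvature \cite{weyl}
\be
W^\alpha{}_{\beta\gamma\delta}=R^\alpha{}_{\beta\gamma\delta}-\tfrac13\big(\delta^\alpha_\gamma R_{\beta\delta}-\delta^\alpha_\delta R_{\beta\gamma}\big).
\ee
The only independent curvature components of $\hat\Gamma$ are $\hat R^i{}_{0j0}=-a^2F^i{}_{,j}$, so
\be \label{Wnewt}
W^\alpha{}_{\beta jk}=0,\qquad W^\alpha{}_{\beta j0}=\mathcal E^\alpha{}_j\,\delta^0_\beta,
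\ee
where $\mathcal E^0{}_j=0$ and $\mathcal E^j{}_j=0$. For the metric connection, on the other hand, $R_{(\alpha\beta)\gamma\delta}=0$ gives
\be \label{Wsym}
W_{(\alpha\beta)\gamma\delta}=-\tfrac13\big(g_{\gamma(\alpha}R_{\beta)\delta}-g_{\delta(\alpha}R_{\beta)\gamma}\big).
\ee

Contract Eq.~(\ref{Wsym}) with $u^\alpha u^\beta$, for arbitrary $u$, and define the linear forms $g_\gamma=g_{\gamma\alpha}u^\alpha$ and $R_\gamma=R_{\gamma\alpha}u^\alpha$. The components $(\gamma,\delta)=(j,k)$ give $g_jR_k=g_kR_j$. The forms $g_j$ are linearly independent, so unique factorisation of polynomials implies $R_j=\nu_1g_j$ with a common factor $\nu_1$. By the symmetry of the Ricci tensor,
\be
R_{\alpha\beta}=\nu_1\,g_{\alpha\beta}+\nu_2\,\delta^0_\alpha\delta^0_\beta .
\ee
The components $(j,0)$ then give $\mathcal E^\alpha{}_j=-\tfrac13\nu_2\delta^\alpha_j$. Taking the trace shows that $\nu_2=0$, and hence $W=0$. We conclude that
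\be
\boxed{R_{\alpha\beta\gamma\delta}=\tfrac13\nu_1\big(g_{\alpha\gamma}g_{\beta\delta}-g_{\alpha\delta}g_{\beta\gamma}\big)}\, .
\ee
Einstein's equations now require $T_{\alpha\beta}k^\alpha k^\beta=0$ for every null vector $k$, whereas massive particles make this quantity positive.

{\it In a region containing such matter, no coordinate system brings the equations of motion into the form (\ref{exactnm}).}

\section{Discussion}
\label{secdisc}

The Newtonian motion gauge tolerates arbitrarily large density contrasts, but at post-Newtonian order it does not tolerate multi-streaming. It always exists for one smooth stream, generically fails for two, and fails at every moving fold. The longitudinal gauge has no such difficulty, as its potentials $U$ and $V$ remain continuously differentiable in space across a fold. It is therefore the only one of the eight gauges in Ref.~\cite{cgmm} that can be used through shell crossing at this order. Other post-Newtonian slicings, such as those in Ref.~\cite{hnp}, are not affected by our arguments.

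The scope of these results should be kept in mind. Those of Section \ref{secnm} concern the 1PN equations. The local form of a fold is a hypothesis, which we have not derived from initial data. The genericity in Section \ref{sectwo} refers to smooth multi-stream solutions, and leaves open the possibility of exceptional ones. There is also no conflict with Refs.~\cite{nm1,nm2,nm3,nm4}, whose approximations discard the velocity-dependent terms in Eq.~(\ref{force}). Eq.~(\ref{bound}) instead gives a limit on the accuracy that this method can reach. For a cluster with a dispersion of $1000\,{\rm km\,s^{-1}}$, the irreducible acceleration is about $5\times10^{-5}$ of the Newtonian one.

The aim of extracting 1PN effects from a Newtonian solution is not lost. For smooth streams Eq.~(\ref{lagr}) achieves it, provided that the displacement is attached to the particles rather than to points in space. The result is then a map onto the longitudinal-gauge trajectories, which cannot in general be interpreted as a change of gauge.

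\appendix

\section{Geodesics at post-Newtonian order}
\label{appA}

Write $B=4V+\nabla\beta$. Expanding the proper time of the metric (\ref{metric}), and dropping a function of $t$, gives a Lagrangian $\mathcal L$ with
\begin{align}
\mathcal L/a={}&\tfrac12v^2-U \\
&+\eta^2\big(\tfrac18v^4-\tfrac32Uv^2+\tfrac12U^2-\Phi+B\cdot v\big). \nonumber
\end{align}
Its Euler-Lagrange equation equates $dv/dt+\cH v+\nabla U$ to $\eta^2$ times
\begin{align}
&-\tfrac32v^2\nabla U+\nabla\big(\tfrac12U^2-\Phi\big)+v^j\nabla B_j \nonumber\\
&-\Big(\frac{d}{dt}+\cH\Big)\Big[\big(\tfrac12v^2-3U\big)v+B\Big].
\end{align}
In this expression we may use the Newtonian equation of motion, which gives
\begin{align}
&\Big(\frac{d}{dt}+\cH\Big)\Big[\big(\tfrac12v^2-3U\big)v\Big]=-\big(\tfrac12v^2-3U\big)\nabla U \nonumber\\
&\qquad\qquad-\big(\cH v^2+4v\cdot\nabla U+3\dot U\big)v .
\end{align}
The terms containing $B$ combine into $-\dot B-\cH B+v\times(\nabla\times B)$. Collecting gradients yields Eqs.~(\ref{eom}) and (\ref{force}). For constant $a$ these reduce to the standard 1PN equation of motion \cite{weinberg}.

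\section{Generic non-existence for two or more streams}
\label{appB}

We combine a Baire category argument with oscillating approximate solutions of the adjoint equation. These tools go back to the work of Lewy and H\"ormander on unsolvable linear equations \cite{lewy,horm}.

We also use the standard stability of smooth solutions. Energy estimates for Eqs.~(\ref{cont}) and (\ref{euler}) close with $(\varrho_s,v_s)\in H^m\times H^{m+1}$ for $m\ge3$, because then $\nabla U\in H^{m+1}$. Smooth data close enough to those of a given solution, at any one time, therefore generate a smooth solution on all of $I$ that depends continuously on them.

\subsection{Reduction to a closed set}

Take a countable basis of open boxes $\Omega$ in space-time. A solution of Eq.~(\ref{nm}) on $\Omega$ satisfies
\be \label{weak}
\int_\Omega\big[W_1\cdot N(v_1)+W_2\cdot N(v_2)\big]=0
\ee
for all test fields with $\nabla\cdot(W_1+W_2)=0$. For each integer $M$, let $\mathcal N(\Omega,M)\subset\mathcal S$ consist of the flows for which Eq.~(\ref{weak}) has a solution $\xi$ bounded by $M$, together with its first and second derivatives. This set is closed, by weak-$*$ compactness. It is enough to show that its interior is empty.

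Suppose that it has an interior point, and fix $(t_0,x_0)\in\Omega$. We may assume that $v_1\neq\pm v_2$ there. If necessary, this is arranged by adding to $v_1$ a small, narrowly supported gradient at time $t_0$, and restoring zero total momentum with a much smaller uniform velocity. The matrix
\be
\mathsf Q=v_1\otimes v_1-v_2\otimes v_2
\ee
at $(t_0,x_0)$ is then non-zero and has rank at most two, so it is not a multiple of the identity. The directions of the wavevectors of the box are dense in the sphere. We can therefore choose one such direction $n$ that is not an eigenvector of $\mathsf Q$, and for which $(v_1-v_2)\cdot n\neq0$ at $(t_0,x_0)$.

\subsection{Short-wavelength perturbations}

At time $t_0$ add $Ak\cos(k\,n\cdot x)$ to both $\varrho_1$ and $\varrho_2$. Here $kn$ is a wavevector of the box, and $A=k^{-K}$ for a fixed integer $K$. Restore zero total momentum with a uniform velocity, which is $O(A/k)$. These changes preserve irrotationality.

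For $K$ large enough, and all large $k$, the resulting flows lie in $\mathcal N(\Omega,M)$ and are uniformly bounded in $C^2$. We mark them with a prime, write $\delta$ for their differences from the original flow, and call their gauge generators $\xi_k$. Along a subsequence the tensors $e_k$ built from $\xi_k$ converge uniformly to a continuous limit $e$.

We write $X\simeq Y$ if
\be
\|X-Y\|\le CA\,\big(|t-t_0|+1/k\big),
\ee
with $C$ independent of $k$ and $t$. The norm is that of $L^2$ in space, unless stated otherwise. The differences obey
\begin{align}
\partial_t\delta\varrho_s+\nabla\cdot(v_s\delta\varrho_s)&=-\nabla\cdot(\varrho_s'\delta v_s), \label{d1}\\
D_s\delta v_s+\delta v_s\cdot\nabla v_s'+\cH\delta v_s&=-\nabla\delta U. \label{d2}
\end{align}
Transport by a smooth flow is bounded on $H^{-1}$ and on $L^2$. Gr\"onwall's inequality therefore shows that $\delta\varrho_s$ is $O(A)$ in $H^{-1}$ and $\delta v_s$ is $O(A)$ in $L^2$. Integrating Eq.~(\ref{d2}) from $t_0$ improves the second bound to $\delta v_s\simeq0$.

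Let $q_s(t,x)$ be the position at $t_0$ of the particle of stream $s$ that is at $(t,x)$. Put $\varphi_s=n\cdot q_s$ and $j_s=\det(\partial q_s/\partial x)$, so that $D_s\varphi_s=0$. Eq.~(\ref{d1}) gives
\be
\delta\varrho_s\simeq Ak\,j_s\cos k\varphi_s\quad{\rm in}\ H^{-1}
\ee
for $s=1,2$, and $\delta\varrho_s\simeq0$ in $H^{-1}$ for any other stream. Define
\be
u_s=-\frac{\kappa A}{k}\cos k\varphi_s,\qquad G_s=\kappa A\,n\sin k\varphi_s .
\ee
Both $j_s-1$ and $\nabla\varphi_s-n$ are $O(|t-t_0|)$, along with their spatial derivatives. In particular $u_s\simeq0$ and $\nabla u_s\simeq G_s$. An integration by parts shows that $\|\psi e^{ik\varphi_s}\|_{H^{-1}}\le C\|\psi\|_{C^1}/k$. For $s=1,2$ and any fixed smooth function $\psi$, it follows that
\be \label{key}
\kappa\psi\,\delta\varrho_s\simeq\nabla^2(\psi u_s)\quad{\rm in}\ H^{-1}.
\ee

We apply Eq.~(\ref{key}), with $\psi$ equal to $1$, $v_s^i$ and $v_s^iv_s^j$, to Eqs.~(\ref{poisson}) and (\ref{udot}) and to
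\be \label{vdot}
\nabla^2\dot V=-\kappa\Big[2\cH J+\varrho\nabla U+\partial_j\sum_s\varrho_sv_s^jv_s\Big],
\ee
which follows from Eqs.~(\ref{cont}) and (\ref{euler}). This gives $\delta U\simeq0$, $\delta V\simeq0$ and
\begin{align}
\nabla\delta U&\simeq\sum G_s, &\delta\dot U&\simeq-\sum v_s\cdot G_s, \nonumber\\
\nabla\times\delta V&\simeq\sum G_s\times v_s, &\delta\dot V&\simeq-\sum(v_s\cdot G_s)v_s, \nonumber
\end{align}
where the sums run over $s=1,2$. Only the last term of Eq.~(\ref{vdot}) contributes to $\delta\dot V$. In particular, $\varrho'\nabla u_s=\nabla(\varrho'u_s)-u_s\nabla\varrho'$ is $O(A/k)$ in $H^{-1}$.

Let $\delta N_s=N'(v_s')-N(v_s)$, where both terms are evaluated with the same generator $\xi_k$. As the derivatives of $\xi_k$ are bounded, the terms containing $\delta v_s$ are $\simeq0$. Both $\delta N_s$ are $O(A)$ in $L^2$, and Eqs.~(\ref{force}) and (\ref{Lv}) give, on $\Omega$,
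\be \label{dN}
\delta N_1\simeq\big(v_1\otimes v_1+3v_1^2-2e_k\big)G_1+(\mathsf M-2e_k)\,G_2,
\ee
where $\mathsf M$ is a smooth matrix that does not depend on $k$.

\subsection{Test fields}

Let $b(x)$ be a smooth field orthogonal to $n$ and supported near $x_0$. Let $\omega(t)\ge0$ be smooth, have unit integral, and be supported within $\theta$ of $t_0$. We take these supports small enough to lie in $\Omega$ and to ensure that $D_2\varphi_1=(v_2-v_1)\cdot\nabla\varphi_1\ne0$ on them. The field
\begin{align}
P&=k^{-1}\omega\,\nabla\times\big[(n\times b)\cos k\varphi_1\big] \nonumber\\
&=\omega\,[b+O(\theta)]\sin k\varphi_1+O(1/k)
\end{align}
is divergence-free. From here on, error terms that decay with $k$ may depend on $\theta$, as we take $k\to\infty$ first.

Let $L_s^*$ be the formal adjoint of $L_{v_s}$ for the original flow. Its second-order part is the scalar operator $D_s^2$. Since $D_1\varphi_1=0$, we have $L_1^*P=O(k)$ and
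\be
e^{-ik\varphi_1}(L_2^*-L_1^*)\,e^{ik\varphi_1}=-k^2(D_2\varphi_1)^2+\dots,
\ee
where the omitted differential operators carry lower powers of $k$. Matching powers of $k$, and dividing by $(D_2\varphi_1)^2$ at each step, we find smooth amplitudes $w_l$ with support in that of $\omega b$ such that
\be
W={\rm Re}\Big[e^{ik\varphi_1}\sum_{l=1}^{K+2}k^{-l}w_l\Big]
\ee
satisfies
\be \label{adj}
L_1^*(P-W)+L_2^*W=O(k^{-K-1}).
\ee

Insert $W_1=P-W$ and $W_2=W$ into Eq.~(\ref{weak}) for the perturbed flow, and split $N'(v_s')=L_{v_s}\xi_k+f(v_s)+\delta N_s$. The terms $L_{v_s}\xi_k$ contribute $O(A/k)$, by Eq.~(\ref{adj}). The terms $f(v_s)$ are smooth and independent of $k$, so their integrals against $e^{\pm ik\varphi_1}$ decay faster than any power. The products of $W$ with $\delta N_s$ contribute $O(A/k)$. We are left with
\be
\lim_{k\to\infty}\frac1A\int_\Omega P\cdot\delta N_1=0 .
\ee

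Now use Eq.~(\ref{dN}). The term in $G_2$ oscillates with phases $\varphi_1\pm\varphi_2$. These have no stationary points on the support, because $D_2(\varphi_1\pm\varphi_2)=D_2\varphi_1\neq0$. Its amplitude converges uniformly, so its integral tends to zero by the Riemann-Lebesgue lemma. In the same way, $\sin^2k\varphi_1$ may be replaced by $1/2$ in the term in $G_1$. Recalling that $b\cdot n=0$, we obtain
\be
\Big|\int_\Omega\kappa\,\omega\;b\cdot(v_1\otimes v_1-2e)\,n\Big|\le C\theta,
\ee
with $C$ independent of $\theta$.

Letting $\theta\to0$ and varying $b$ shows that $n$ is an eigenvector of $v_1\otimes v_1-2e$ at $(t_0,x_0)$. Exchanging the two streams in the test fields, while keeping the same sequence $\xi_k$, shows that it is also an eigenvector of $v_2\otimes v_2-2e$. It is then an eigenvector of $\mathsf Q$, contrary to our choice. Every $\mathcal N(\Omega,M)$ therefore has empty interior, which proves the statement in Section \ref{sectwo}.

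\end{document}
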